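\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ee}{\mathbf{e}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{example}{Example}

\begin{document}

\title{Quiver Grassmannians with contractible Schubert strata}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A theorem of G.~Cerulli Irelli computes the Euler--Poincar\'e characteristic of the quiver Grassmannians of a suitably graded representation by counting coordinate subrepresentations. We prove it in full generality without the fixed point formula for torus actions. The subrepresentations whose echelon form has prescribed pivots form a contractible set if the pivots span a subrepresentation, and the empty set otherwise.
\end{abstract}

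\maketitle

\subsection*{keywords} quiver Grassmannians, Euler characteristic, echelon form, Schubert decomposition.

\section{Introduction and main results}

This note gives a short proof of the main theorem of \cite{CI}. That theorem turns the computation of the Euler--Poincar\'e characteristic of certain \emph{quiver Grassmannians} into a finite count. It applies to orientable string modules, and its motivation comes from cluster algebras, where these characteristics occur as coefficients of cluster variables.

The proof in \cite{CI} lets $T=\CC^\ast$ act on the quiver Grassmannian $X$, determines the fixed points, writes $\chi(X)=\chi(X^T)+\chi(Y)$ with $Y=X\setminus X^T$, and uses that $\chi(Y)=0$. This vanishing is the fixed point formula of A.~Bia{\l}ynicki-Birula \cite{BB1}, and it is the substantial step, since $X$ may be singular and the stabilizers may vary along $Y$. (The sketch in \cite[Section~2]{CI} does not replace that reference: the action map $T\times Y\to Y$ has fibers $\CC^\ast$ for every action, with or without fixed points.) The generalizations by N.~Haupt \cite{Haupt} and by J.~Jun and A.~Sistko \cite{JS} rest on the same formula.

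A second approach, suggested by P.~Caldero and M.~Reineke \cite{CR} and developed by O.~Lorscheid \cite{L1,L2}, is the closest to ours. One intersects $X$ with Schubert cells and shows, by solving the defining equations, that the non--empty intersections are affine spaces. This recovers the theorem under an additional hypothesis \cite[Remark~6.4]{L1}. Some such hypothesis is unavoidable, as example~\ref{Ex:Hexagon} shows.

We observe that the equations need not be solved. A stratum contributes $1$ to $\chi(X)$ as soon as it is contractible, and a contraction can be read off from the echelon form. Thus we do not determine fixed points, we do not consider orbits, stabilizers or quotients, and we need no vanishing statement. The only quoted result beyond the echelon form is the additivity of $\chi$, which both earlier approaches also use. The argument moreover tells which strata are non--empty and gives their homotopy type.

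The ingredients are classical, and our contribution is only this way of combining them. The rescaling operators and the one--line identity \eqref{Eq:Commute} come from \cite{CI}. The strata are the attracting sets of \cite{BB2}, which were used for quiver Grassmannians in \cite{CE}. The contraction is the usual Gr\"obner degeneration; for the analogous homogeneity of Gr\"obner strata in Hilbert schemes see \cite[Section~4]{LR}.

Section~\ref{Sec:Quivers} fixes the notation, section~\ref{Sec:Main} states the theorem and section~\ref{Sec:Strata} describes the strata. The theorem is proved in section~\ref{Sec:Proof}. Section~\ref{Sec:Compact}, on which that proof does not depend, shows that additivity is needed only in its elementary form with compact supports.

\subsection{Quiver Grassmannians}\label{Sec:Quivers}
Let $Q=(Q_0,Q_1)$ be a finite quiver. Let $M$ be a $Q$--representation, given by finite--dimensional complex vector spaces $M(i)$, $i\in Q_0$, and a linear map $M(a):M(j)\to M(i)$ for each arrow $a:j\to i$. For a dimension vector $\ee=(e_i)$, the quiver Grassmannian is the closed subvariety
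$$
Gr_\ee(M)\subset\prod_{i\in Q_0}Gr_{e_i}(M(i))
$$
formed by the collections $N=(N(i))$ with $M(a)N(j)\subset N(i)$ for all $a:j\to i$. Varieties carry the complex topology, $\chi$ is the alternating sum of the Betti numbers, and $\chi_\ee(M):=\chi(Gr_\ee(M))$.

\subsection{The main result}\label{Sec:Main}

\begin{theorem}[{\cite[Theorem~1]{CI}}]\label{Thm:Main}
Let $B$ be the disjoint union of bases $B(i)$ of the spaces $M(i)$. Assume that, for each arrow $a:j\to i$, the map $M(a)$ sends every element of $B(j)$ to a multiple, possibly zero, of an element of $B(i)$. Let $d:B\to\ZZ$ be a function, extended to non--zero multiples by $d(\lambda b)=d(b)$, such that
\begin{enumerate}
\item[(D1)] $d$ is injective on each $B(i)$;
\item[(D2)] for each arrow $a:j\to i$, the difference $d(M(a)b)-d(b)$ is the same for all $b\in B(j)$ with $M(a)b\neq0$.
\end{enumerate}
Then, for every $\ee$, the number $\chi_\ee(M)$ equals the number of $N\in Gr_\ee(M)$ such that each $N(i)$ is spanned by a subset of $B(i)$.
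\end{theorem}

We keep these hypotheses throughout. We write $d(a)$ for the difference in (D2), with $d(a):=0$ if $M(a)=0$.

\subsection{Schubert strata}\label{Sec:Strata}
The letter $S$ will denote a subset of $B$ with $|S\cap B(i)|=e_i$ for all $i$, and $\langle S\rangle$ the collection of subspaces spanned by the sets $S\cap B(i)$.

By (D1) we can list each $B(i)$ in order of strictly increasing degree. Gaussian elimination attaches to every $N\in\prod_iGr_{e_i}(M(i))$ a unique set of pivots $S$ and, for each $i$, a unique basis of $N(i)$ in reduced echelon form:
\begin{equation}\label{Eq:Echelon}
v_b=b+\sum_{\substack{c\in B(i)\setminus S\\ d(c)>d(b)}}x_{bc}\,c,\qquad b\in S\cap B(i).
\end{equation}
The collections $N$ with a given $S$ form a locally closed set $C_S$, a product of ordinary Schubert cells. It is an affine space with coordinates $x_{bc}$ and origin $\langle S\rangle$. We call its closed subvariety
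$$
X_S:=C_S\cap Gr_\ee(M)
$$
a \emph{Schubert stratum}.

\begin{example}\label{Ex:Hexagon}
Let $Q$ have three arrows $a_1,a_2,a_3:1\to2$. Let $M(1)=M(2)=\CC^3$, let $M(a_k)$ be the projection onto the $k$--th coordinate axis, and give degree $k$ to the $k$--th basis vector at both vertices. Describing a line by a generator $u$ and a plane by an equation $y$, we find
$$
Gr_{(1,2)}(M)=\{([u],[y])\in\mathbb{P}^2\times\mathbb{P}^2:\ u_1y_1=u_2y_2=u_3y_3=0\}.
$$
This is a cycle of six projective lines. Its first Betti number is $1$, so no choice of ordered bases makes all the non--empty strata affine spaces.

For our bases, a stratum is specified by the position $p$ of the first non--zero entry of $u$ and the position $q$ of the last non--zero entry of $y$. It is empty if $p=q$, a point if $(p,q)=(3,1)$, the pair of crossing lines $u_2y_2=0$ if $(p,q)=(1,3)$, and an affine line in the other four cases. The six non--empty strata are contractible, and $\chi_{(1,2)}(M)=6$.
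\end{example}

\section{Proof of theorem~\ref{Thm:Main}}\label{Sec:Proof}

We use the additivity of the Euler--Poincar\'e characteristic: if a complex algebraic variety is a finite disjoint union of locally closed subvarieties, then its characteristic is the sum of theirs (\cite[pp.~141--142]{Fulton}; see also \cite[Section~2]{CMS}). It gives
\begin{equation}\label{Eq:Sum}
\chi_\ee(M)=\sum_S\chi(X_S).
\end{equation}
It is therefore enough to show that \emph{a non--empty stratum $X_S$ contains $\langle S\rangle$ and is contractible}.

For $N\in X_S$ with coordinates $x_{bc}$ and a scalar $t$, let $N_t\in C_S$ be the point with coordinates
$$
t^{\,d(c)-d(b)}\,x_{bc}.
$$
All the exponents are positive, so $N_t$ is continuous in $(N,t)$, with $N_1=N$ and $N_0=\langle S\rangle$.

We check that $N_t\in X_S$. For $t\neq0$, define $D_t$ on each $M(i)$ by $D_tb=t^{d(b)}b$ for $b\in B(i)$. By \eqref{Eq:Echelon}, the vectors $t^{-d(b)}D_tv_b$ form the echelon bases of $N_t$, so $N_t=D_tN$. For an arrow $a:j\to i$ we have
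\begin{equation}\label{Eq:Commute}
D_tM(a)=t^{d(a)}M(a)D_t,
\end{equation}
because by (D2) both sides send $b\in B(j)$ to $t^{d(a)+d(b)}M(a)b$. Hence
$$
M(a)N_t(j)=D_tM(a)N(j)\subset D_tN(i)=N_t(i).
$$
So $N_t\in X_S$ for $t\neq0$, and also for $t=0$ because $X_S$ is closed in $C_S$.

Thus $(N,t)\mapsto N_t$, $0\leq t\leq1$, contracts a non--empty $X_S$ within itself to $\langle S\rangle$. The term of \eqref{Eq:Sum} indexed by $S$ is therefore $1$ if $\langle S\rangle$ is a subrepresentation and $0$ otherwise. \qed

\section{A variant with compact supports}\label{Sec:Compact}

The additivity of $\chi$ is usually deduced from the theorem that, on complex varieties, $\chi$ agrees with the characteristic $\chi_c$ of cohomology with compact supports. We show that a few more lines remove even this input.

On locally compact semialgebraic sets, $\chi_c$ is the number of even--dimensional minus the number of odd--dimensional open cells in a semialgebraic cell decomposition. It is invariant under homeomorphisms and additive, it satisfies $\chi_c(Z\times\RR)=-\chi_c(Z)$, and it equals $\chi$ on compact sets. As $Gr_\ee(M)$ is compact, $\chi_\ee(M)=\sum_S\chi_c(X_S)$. We saw in section~\ref{Sec:Proof}, without using additivity, that $X_S$ is stable under $N\mapsto N_t$ for all $t\in\CC$, and so is non--empty exactly when it contains $\langle S\rangle$. Theorem~\ref{Thm:Main} thus also follows from the next statement.

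\begin{proposition}
If $X_S$ is non--empty then $\chi_c(X_S)=1$.
\end{proposition}

\begin{proof}
Number the coordinates of $C_S$ as $x_1,\dots,x_m$, so that $x_k(N_t)=t^{w_k}x_k(N)$ with $w_k>0$. Then $X_S$ is the disjoint union of the point $\langle S\rangle$ and of the sets $Y_k$ of its points whose first non--zero coordinate is $x_k$. Let $Z_k$ be the closed subset of $Y_k$ where $x_k$ is real and positive. The map
$$
Z_k\times(0,2\pi)\to Y_k\setminus Z_k,\qquad (N,\theta)\mapsto N_{\exp(\sqrt{-1}\,\theta/w_k)}
$$
is a homeomorphism: its inverse reads off $\theta=\arg x_k\in(0,2\pi)$ and rotates back. Hence $\chi_c(Y_k)=\chi_c(Z_k)-\chi_c(Z_k)=0$.
\end{proof}

\end{document}
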